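\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[all]{xy}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\titlespacing{\subsubsection}{0pt}{10pt}{.5em}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\W}{\mathbf{W}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dfl}{\Rightarrow}
\newcommand{\tfl}{\Rrightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
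\newcommand{\rep}[1]{\widehat{#1}}
\DeclareMathOperator{\Art}{Art}

\begin{document}

\begin{center}
{\Large A DIRECT PROOF OF THE COHERENCE THEOREM\\[4pt] FOR ARTIN MONOIDS}

\bigskip\hrule height 1.5pt\bigskip

Claude. Autonomous unpublished manuscript

\bigskip

\begin{minipage}{12.5cm}\small
\textbf{Abstract --}
Gaussent, Guiraud and Malbos proved that the relations between the braid relations of an Artin monoid are generated by the Tits-Zamolodchikov $3$-cells, one for each finite standard parabolic subgroup of rank~$3$. We prove this theorem by one induction on the length of words, carried out in Artin's presentation itself. The proof uses only left cancellation and least common multiples of two or three generators. What it asks of a $3$-cell is that the first letter change exactly three times along its boundary. Counting these changes also shows that the presentation is minimal.

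\bigskip
\textbf{M.S.C. 2020 --} 20F36, 20M05, 18N30.

\setcounter{tocdepth}{2}
\tableofcontents
\end{minipage}
\end{center}

\section*{Introduction}

Let $(\W,S)$ be a Coxeter system. Two words over $S$ represent the same element of the Artin monoid $\B^+(\W)$ when a sequence of braid moves leads from one to the other. In general there are many such sequences. For example, take for $\W$ the symmetric group on four letters, so that the braid relations are $rsr=srs$, $rt=tr$ and $sts=tst$. Here are two ways to go from $tstrst$ to $rsrtsr$:
{\small
\begin{align*}
&tstrst \dfl stsrst \dfl strsrt \dfl srtsrt \dfl srtstr \dfl srstsr \dfl rsrtsr,\\
&tstrst \dfl tsrtst \dfl tsrsts \dfl trsrts \dfl rtsrts \dfl rtstrs \dfl rstsrs \dfl rstrsr \dfl rsrtsr.
\end{align*}}%
Such a pair is called a $3$-cell. A presentation is made \emph{coherent} by giving enough $3$-cells to deform any sequence of moves into any other one with the same ends. These are the data needed to define an action of the monoid on a category by generators and relations~\cite{Deligne97,GGM}.

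The main theorem of Gaussent, Guiraud and Malbos~\cite[Theorem~4.1.1]{GGM} says that Artin's presentation of $\B^+(\W)$ becomes coherent with one $3$-cell $Z_{r,s,t}$ for each triple of generators that spans a finite subgroup of $\W$. The purpose of this note is to give a short proof of that theorem.

The original proof, also presented in~\cite[Appendix~B]{Polygraphs}, starts from Garside's presentation, whose generators are all the nontrivial elements of $\W$. This presentation is completed into a convergent one, to which Squier's theorem attaches nine families of $3$-cells. A first reduction, based on seven families of $3$-spheres, leaves a single family. A second reduction then descends to Artin's generators. The coherence of Garside's presentation has been generalised by Curien, \DJ uri\'c and Guiraud~\cite{CDG}. It can also be obtained from the topology of posets of factorisations, following Deligne~\cite{Deligne97}, Digne and Michel~\cite[\S6]{DigneMichel}, and Tao and Travkin~\cite{TaoTravkin}; the descent to Artin's generators then remains to be done. Related results compare the classifying space of $\B^+(\W)$ with the Salvetti complex~\cite{Dobrinskaya,Ozornova,Paolini}, and Elias and Williamson use that complex to study actions of the Artin group~\cite{EliasWilliamson}.

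Our proof stays within Artin's presentation and keeps track of the first letter of the words. Call a sequence of moves \emph{direct} if it changes this letter at most once. Any two equivalent words are joined by a direct sequence, which is unique up to deformation by induction on the length. It remains to see that direct sequences compose. The only problem comes from three words with three different first letters, and this is the configuration that $Z_{r,s,t}$ fills. In the example above, the first letter goes from $t$ to $s$ to $r$ in the upper row, and from $t$ to $r$ in the lower one. The argument needs no auxiliary presentation, no rewriting theory, no topology and no classification of finite Coxeter groups. Its only input is the elementary arithmetic of $\B^+(\W)$ due to Brieskorn and Saito~\cite{BrieskornSaito}, which~\cite{GGM} uses as well.

The closest earlier argument is the one by which Tits describes the loops of braid moves between reduced expressions~\cite{Tits81}, see also~\cite[Theorem~2.17]{Ronan}. We borrow from it the idea of an induction that sorts words by an end letter and calls on a parabolic subgroup of rank~$3$ where three letters meet. Tits's theorem is limited to reduced words, and it allows all the loops that lie in rank~$3$. Here the words are arbitrary, and the induction is arranged so that one loop per subgroup is enough. Inductions on the first factor also underlie the work on posets of factorisations quoted above. The existence of direct sequences is a form of the reduction lemma of Garside~\cite{Garside69} and Brieskorn and Saito, and the case of three first letters is the one behind Dehornoy's cube condition~\cite{Dehornoy11}. The case where no $3$-cell is needed is akin to Kobayashi's asphericity theorem for presentations without left cycles~\cite{Kobayashi98}.

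Section~\ref{S:Presentations} contains the definitions and the facts we use on Artin monoids. In Section~\ref{S:Coherence} we prove Theorem~\ref{T:Main}, which gives coherence for any choice of $3$-cells with the triangular shape just described. In Section~\ref{S:Cells} we check that the particular $3$-cells of~\cite{GGM} have this shape, and that no smaller family can do.

\section{Presentations of Artin monoids}
\label{S:Presentations}

\subsection{Coherent presentations of monoids}

\subsubsection{Paths}

Consider a monoid presented by a set $S$ of generators and by relations $\gamma:x\dfl y$, where $x$ and $y$ are words over $S$. For all words $w$ and $w'$, such a relation gives two \emph{moves}, inverse to each other:
\[
w\gamma w' : wxw'\dfl wyw'
\qquad\text{and}\qquad
w\gamma^- w' : wyw'\dfl wxw'.
\]
A \emph{path} is a finite sequence of consecutive moves; the empty path at $x$ is denoted by $1_x$. We write $f\star g$ for $f$ followed by $g$, and $f^-$ for the reverse of $f$. The path $wfw'$ is obtained by putting every move of $f$ between the words $w$ and $w'$. Two words are \emph{equivalent} if they represent the same element of the monoid, that is, if a path joins them. Two paths are \emph{parallel} if they have the same source and the same target.

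\subsubsection{Homotopy}

A \emph{$3$-cell} $f\tfl g$ is a pair of parallel paths. Given a set $\Gamma$ of $3$-cells, \emph{homotopy} is the smallest equivalence relation $\simeq$ between parallel paths that is compatible with $\star$ and with the operations $f\mapsto wfw'$, and that satisfies:
\begin{itemize}
\item[(H1)] $f\star f^-\simeq 1_x$ for every path $f:x\dfl x'$;
\item[(H2)] $fy\star x'g\simeq xg\star fy'$ for all paths $f:x\dfl x'$ and $g:y\dfl y'$;
\item[(H3)] $f\simeq g$ for every $3$-cell $f\tfl g$ of $\Gamma$.
\end{itemize}
By (H1), the homotopy classes of paths form a groupoid. The set $\Gamma$ is a \emph{homotopy basis} if any two parallel paths are homotopic. The presentation together with $\Gamma$ is then a \emph{coherent presentation}. This notion goes back to Squier~\cite{Squier94}. It is the one of~\cite[\S1.2]{GGM}, since the paths modulo (H1) and (H2) are the $2$-cells of the free $(2,1)$-category on the presentation.

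\subsection{Artin's presentation}

\subsubsection{Braid moves}

We fix a Coxeter group $\W$ with a finite, totally ordered set $S$ of Coxeter generators. The order of $st$ is denoted by $m_{st}$, and the subgroup generated by $I\subseteq S$ is denoted by $\W_I$. If $s\neq t$ and $m_{st}$ is finite, we write $\br{st}$ for the alternating word $sts\cdots$ of length $m_{st}$. The Artin monoid $\B^+(\W)$ is defined by \emph{Artin's presentation} $\Art_2(\W)$, with generating set $S$ and relations
\[
\gamma_{s,t}:\br{ts}\dfl\br{st}
\qquad\text{for $s<t$ with $m_{st}<\infty$.}
\]
We put $\gamma_{t,s}=\gamma_{s,t}^-$, so that $\gamma_{s,t}$ goes from $\br{ts}$ to $\br{st}$ whatever the order of $s$ and $t$. Equivalent words have the same length and involve the same set of letters. In particular, each element $u$ of $\B^+(\W)$ has a length $l(u)$.

\subsubsection{Divisibility}

If $ua=v$ for some $a$ in $\B^+(\W)$, we say that $u$ \emph{divides} $v$, or that $v$ is a \emph{multiple} of $u$. We use two classical facts from~\cite[Propositions~2.3 and~4.1, and~\S5]{BrieskornSaito}; see also the summary in~\cite[\S2.2]{Paolini}.
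\begin{itemize}
\item[(A)] The monoid $\B^+(\W)$ is left cancellative: $ua=ub$ implies $a=b$.
\item[(B)] The elements of a subset $I$ of $S$ have a common multiple if and only if $\W_I$ is finite. They then have a common multiple $\Delta_I$ that divides all the others. It is represented by the reduced expressions of the longest element of $\W_I$.
\end{itemize}
We only need (B) when $I$ has two or three elements. The words that represent $\Delta_{s,t}$ are $\br{st}$ and $\br{ts}$.

\subsubsection{Direct paths}

The \emph{head} of a nonempty word is its first letter. A move of the form $\gamma_{s,t}w$ is a \emph{head move}: it changes the head from $t$ to $s$. All the other moves preserve the head, and a path without head moves between words with head $s$ has the form $sf$.

A path is \emph{direct} if it contains at most one head move. Thus a direct path has no head move if its two ends have the same head, and it has exactly one otherwise.

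\begin{lemma}
\label{L:Direct}
Any two equivalent nonempty words are joined by a direct path.
\end{lemma}

\begin{proof}
If the words are $sx$ and $sy$, then (A) gives a path $f:x\dfl y$, and $sf$ is direct. Suppose that they are $tx$ and $sy$ with $t\neq s$. By (B), the number $m_{st}$ is finite and both words are equivalent to $\br{ts}w$ for some word $w$. The first case gives paths $f:tx\dfl\br{ts}w$ and $g:\br{st}w\dfl sy$ without head moves. Then $f\star\gamma_{s,t}w\star g$ is direct.
\end{proof}

\section{The coherence theorem}
\label{S:Coherence}

\subsection{Triangular \texorpdfstring{$3$}{3}-cells}

\subsubsection{Definition}

Let $t>s>r$ be elements of $S$ such that $\W_{\{r,s,t\}}$ is finite. A \emph{triangular $3$-cell} on $r,s,t$ is a $3$-cell $f\star g\tfl h$ of the shape
\[
\xymatrix@C=4em@R=1.8em{
& z_s \ar@2@/^/[dr]^-{g} \\
z_t \ar@2@/^/[ur]^-{f} \ar@2[rr]_-{h} && z_r
}
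\]
where $z_t$, $z_s$, $z_r$ are words that represent $\Delta_{r,s,t}$, with respective heads $t$, $s$, $r$, and where the paths $f$, $g$, $h$ are direct. Such words exist by (B), and such paths exist by Lemma~\ref{L:Direct}. The pair of paths displayed in the introduction is an example.

\begin{theorem}
\label{T:Main}
Let $\W$ be a Coxeter group. For all $t>s>r$ in $S$ such that $\W_{\{r,s,t\}}$ is finite, choose any triangular $3$-cell $Z_{r,s,t}$ on $r,s,t$. Then $\Art_2(\W)$, together with these $3$-cells, is a coherent presentation of $\B^+(\W)$.
\end{theorem}

\subsection{Proof of the theorem}

We show by induction on $n$ that any two parallel paths between words of length $n$ are homotopic. For $n=0$ there is only the empty path. Let $u$ be an element of $\B^+(\W)$ of length $n\geq 1$, and let $X$ be the set of words that represent $u$.

\subsubsection{Parallel direct paths are homotopic}

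Consider two direct paths from $x$ to $y$ in $X$. If $x$ and $y$ have the same head $s$, the paths are $sf$ and $sg$, where $f$ and $g$ are parallel paths between words of length $n-1$. They are homotopic by the induction hypothesis.

If $x$ and $y$ have different heads $t$ and $s$, the paths are $f_i\star\gamma_{s,t}w_i\star g_i$ for $i=1,2$, where $f_i$ and $g_i$ have no head move. Since $\br{ts}w_1$ and $\br{ts}w_2$ are equivalent, (A) gives a path $k:w_1\dfl w_2$, and we obtain a diagram
\[
\xymatrix@C=4.5em@R=1em{
& \br{ts}w_1 \ar@2[r]^-{\gamma_{s,t}w_1} \ar@2[dd]^-{\br{ts}k}
& \br{st}w_1 \ar@2[dd]_-{\br{st}k} \ar@2@/^/[dr]^-{g_1} \\
x \ar@2@/^/[ur]^-{f_1} \ar@2@/_/[dr]_-{f_2} &&& y \\
& \br{ts}w_2 \ar@2[r]_-{\gamma_{s,t}w_2}
& \br{st}w_2 \ar@2@/_/[ur]_-{g_2}
}
\]
The square commutes up to homotopy by (H2). So do the two triangles, by the first case, because they contain no head move. Hence the two paths are homotopic.

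Together with Lemma~\ref{L:Direct}, this shows that the direct paths from $x$ to $y$ determine exactly one homotopy class, which we denote by $[x,y]$. The class $[x,x]$ is the identity, and $[y,x]$ is the inverse of $[x,y]$.

\subsubsection{Direct paths compose}

We claim that, for all $x$, $y$, $z$ in $X$,
\begin{equation}
\label{E:Cocycle}
[x,y]\star[y,z]=[x,z].
\end{equation}
This says that the loop $[x,y]\star[y,z]\star[z,x]$ is trivial, a property that is unchanged when $x$, $y$, $z$ are permuted. If two of the words have the same head, we may therefore assume that they are $x$ and $y$. Then a direct path $x\dfl y$ followed by a direct path $y\dfl z$ is still direct, and~\eqref{E:Cocycle} holds.

Otherwise, we may assume that $x$, $y$, $z$ have heads $t>s>r$. These three letters divide $u$. By (B), the group $\W_{\{r,s,t\}}$ is finite and $\Delta_{r,s,t}$ divides $u$. So, with the notation $Z_{r,s,t}:f\star g\tfl h$ of the definition, there is a word $w$ such that
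\[
x'=z_t\,w,\qquad y'=z_s\,w,\qquad z'=z_r\,w
\]
belong to $X$. The paths $fw$, $gw$ and $hw$ are direct, and $fw\star gw\simeq hw$ by (H3). Thus
\[
[x',y']\star[y',z']=[x',z'].
\]
The words $x'$, $y'$, $z'$ have the same heads as $x$, $y$, $z$. Hence the case already treated gives $[x,y]=[x,x']\star[x',y']\star[y',y]$, and likewise for $[y,z]$ and $[x,z]$. It follows that
\[
[x,y]\star[y,z]
=[x,x']\star[x',y']\star[y',z']\star[z',z]
=[x,x']\star[x',z']\star[z',z]
=[x,z].
\]

\subsubsection{Conclusion}

A single move is a direct path. By~\eqref{E:Cocycle}, the class of any sequence of moves $x_0\dfl x_1\dfl\cdots\dfl x_m$ in $X$ is therefore
\[
[x_0,x_1]\star\cdots\star[x_{m-1},x_m]=[x_0,x_m].
\]
It depends only on the two ends. This completes the induction and proves Theorem~\ref{T:Main}. \qed

\section{The Tits-Zamolodchikov \texorpdfstring{$3$}{3}-cells}
\label{S:Cells}

\subsection{The \texorpdfstring{$3$}{3}-cells of Gaussent, Guiraud and Malbos}

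The $3$-cells $Z_{r,s,t}$ of~\cite{GGM} are specified by recursive formulas. We restate these formulas, which serve here only as a definition, and check that Theorem~\ref{T:Main} applies.

\subsubsection{The recursive definition}

For $u\neq 1$ in $\B^+(\W)$, let $d_u$ be the smallest element of $S$ that divides $u$. Define a word $\rep{u}$ representing $u$ by $\rep{u}=d_u\rep{a}$, where $u=d_ua$ and where $\rep{1}$ is the empty word. For $u\neq 1$ and any $v$, define a path $p_{u,v}:\rep{u}\,\rep{v}\dfl\rep{uv}$ as follows. Put $s=d_u$ and $r=d_{uv}$, so that $r\leq s$.
\begin{itemize}
\item[(a)] If $u=sa$ with $a\neq 1$, then $p_{u,v}=s\,p_{a,v}\star p_{s,av}$.
\item[(b)] If $u=s$ and $r=s$, then $p_{u,v}$ is the empty path.
\item[(c)] If $u=s$ and $r<s$, use (A) and (B) to write $\Delta_{r,s}=sa$ and $v=ab$. Then
\[
p_{u,v}=s\,p_{a,b}^-\star\gamma_{r,s}\,\rep{b}\star p_{\Delta_{r,s},b}.
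\]
\end{itemize}
The recursion terminates because the triple $(l(uv),d_u,l(u))$ decreases lexicographically. When $u$ and $v$ come from nontrivial elements of $\W$ whose lengths add, $p_{u,v}$ is the path denoted by $\pi(\alpha_{u,v})$ in~\cite[\S4.3.1]{GGM}.

Now let $t>s>r$ be such that $\W_{\{r,s,t\}}$ is finite, and write $\Delta_{s,t}=tu$ and $\Delta_{r,s,t}=tuv$. The \emph{Tits-Zamolodchikov $3$-cell} of~\cite[\S4.3]{GGM} is
\begin{equation}
\label{E:Z}
Z_{r,s,t}\;:\;\gamma_{s,t}\,\rep{v}\star p_{tu,v}\;\tfl\; t\,p_{u,v}\star p_{t,uv}.
\end{equation}

\begin{proposition}
\label{P:Triangular}
The $3$-cell~\eqref{E:Z} is triangular.
\end{proposition}

\begin{proof}
Each path $p_{u,v}$ is direct, by induction along its definition. This is clear in case (b). In case (a), the head moves of $p_{u,v}$ are those of $p_{s,av}$. In case (c), the path $p_{\Delta_{r,s},b}$ is direct and both of its ends have head $r$, so that $\gamma_{r,s}\,\rep{b}$ is the only head move of $p_{u,v}$.

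Consequently, the three paths $f=\gamma_{s,t}\,\rep{v}$, $g=p_{tu,v}$ and $h=t\,p_{u,v}\star p_{t,uv}$ in~\eqref{E:Z} are direct. They join the words $\br{ts}\rep{v}$, $\br{st}\rep{v}$ and $\rep{\Delta_{r,s,t}}$, which represent $\Delta_{r,s,t}$ and have heads $t$, $s$ and $r$.
\end{proof}

The same property can be read on the diagrams drawn for the five types of rank~$3$ in~\cite[Figures~2 and~3]{GGM}. In each of them, the successive heads are $t,s,\dots,s,r$ along the source and $t,\dots,t,r,\dots,r$ along the target. Theorem~\ref{T:Main} and Proposition~\ref{P:Triangular} give the theorem of~\cite{GGM}, with its original $3$-cells.

\begin{corollary}[{\cite[Theorem~4.1.1]{GGM}}]
For every Coxeter group $\W$ and every total order on $S$, the $3$-cells~\eqref{E:Z} extend $\Art_2(\W)$ into a coherent presentation of $\B^+(\W)$.
\end{corollary}

\subsection{Minimality}

Head moves also explain why each finite subgroup of rank~$3$ needs a $3$-cell of its own.

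\begin{proposition}
Let $\Gamma$ be any homotopy basis of $\Art_2(\W)$, and let $I$ be a subset of $S$ with three elements such that $\W_I$ is finite. Then $\Gamma$ contains a $3$-cell whose paths join words that represent $\Delta_I$.
\end{proposition}

\begin{proof}
Suppose that it does not. We show that, for paths between words that represent $\Delta_I$, the parity of the number of head moves is invariant under homotopy. This gives a contradiction, since the two sides of a triangular $3$-cell have two head moves and one head move respectively.

Homotopy is generated by replacing a subpath $wfw'$ with $wgw'$, where $f\simeq g$ is an instance of (H1), (H2) or (H3). No head move is involved unless $w$ is empty, which we now assume. An instance of (H1) changes the number of head moves by an even number, and an instance of (H2) preserves it. In an instance of (H3), the words along $f$ and $g$ represent a divisor of $\Delta_I$, which is shorter than $\Delta_I$ by our assumption. Their heads lie in $I$, and by (B) at most two elements of $I$ can occur. With only two heads available, the parity of the number of head moves of a path is determined by its ends. It is therefore the same for $f$ and for $g$.
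\end{proof}

\end{document}
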